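\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Small-2 sets and Riesz sets]{Small-2 sets need not be Riesz sets, even with almost Hadamard gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Results of Glicksberg and Wallen show that if the gaps in the spectrum of a measure on the circle tend to infinity, then its convolution square is absolutely continuous. We prove that the measure itself can be singular. For every sequence $\varepsilon_k\to0$ we construct a singular probability measure with spectrum in a set $\{0\}\cup\{\pm n_k\}$, where $n_{k+1}-n_k\to\infty$ and $n_{k+1}/n_k\geq 1+\varepsilon_k$. The construction also shows that every infinite discrete abelian group contains a small-2 set $E$ which is not a Riesz set, and for which the algebra $L^1_E$ is Arens regular.
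\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an infinite compact abelian group and $\Gamma$ is its dual. A set $E\subseteq\Gamma$ is a Riesz set if every measure whose Fourier--Stieltjes transform is supported on $E$ is absolutely continuous. The name comes from the theorem of F.~and M.~Riesz, which says that $\mathbb N\subseteq\mathbb Z$ has this property. Thin sets give other examples. A measure with spectrum in a Sidon set, and in particular in a set $\{0\}\cup\{\pm n_k\}$ with Hadamard gaps $n_{k+1}/n_k\geq 1+\varepsilon$, is even an $L^2$ function.

How far can the gap condition be relaxed? It follows from work of Glicksberg \cite{Gl} and Wallen \cite{Wa} that if $n_{k+1}-n_k\to\infty$, then the convolution of any two measures with spectrum in $\{0\}\cup\{\pm n_k\}$ is absolutely continuous. Sets with this weaker property are called small-2 sets. It is a long-standing problem whether every small-2 set is a Riesz set; see \cite{EFG}. The usual singular measures with thin spectrum, the Riesz products, are of no direct help, as each gap in their spectrum recurs infinitely often.

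We answer this question negatively. In fact, Hadamard's condition cannot be relaxed at all: for any $\varepsilon_k\to0$, the conditions $n_{k+1}/n_k\geq1+\varepsilon_k$ and $n_{k+1}-n_k\to\infty$ are compatible with the presence of a singular probability measure. The same frequencies can be chosen so that every integrable function becomes a singular measure after its Fourier coefficients are changed at these frequencies only.

One step of our construction parallels an argument of Hare and Yang \cite{HY}. To produce Sidon constants close to one, they first design a trigonometric polynomial with the properties they need. Only then do they choose characters whose degree of independence exceeds the degree of that polynomial, so that it can be used in a Riesz product. We make our choices in the same order, but with polynomials in many variables. These are designed so that one factor of a Riesz product has many `copies' that are close to it in $L^1$ and have pairwise disjoint spectra. Each frequency of the partial product is then multiplied by its own copy. This destroys the recurring gaps while changing the product very little.

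With a change of model the argument also works in the presence of torsion, and it gives a small-2 set that is not a Riesz set in every infinite $\Gamma$.

\section{Definitions and basic properties}

We write $\Gamma$ multiplicatively, with identity $\mathbf 1$, and put $S^r=\{s_1\cdots s_r:s_j\in S\}$ for $S\subseteq\Gamma$. Integrals are taken with respect to normalized Haar measure unless another measure is indicated, and `polynomial' means trigonometric polynomial. The spectrum of a measure $\mu$ is $\spec\mu=\{\gamma:\widehat\mu(\gamma)\neq0\}$. The spaces of measures and of integrable functions with spectrum in $E$ are denoted by $M_E$ and $L^1_E$.

\begin{definition}
A set $E\subseteq\Gamma$ is a \textbf{Riesz set} if $M_E=L^1_E$, and a \textbf{small-2 set} if $\mu\ast\nu\in L^1(G)$ for all $\mu,\nu\in M_E$. It is a \textbf{modification set} if for every $f\in L^1(G)$ there is a singular measure $\mu$ with $\widehat\mu=\widehat f$ on $\Gamma\setminus E$.
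\end{definition}

Riesz sets are obviously small-2. Known Riesz sets include the $\Lambda(1)$ sets \cite{Ru1}, the squares and the primes \cite{Mey}; see \cite{Go} for many more. Modification sets were introduced by Rudin \cite{Ru2}, who showed in \cite{Ru3} that they can have density zero. A modification set $E\neq\Gamma$ is never a Riesz set: if $f$ is a character outside $E$, then $\mu-f\in M_E$ and $\mu\neq0$.

The following condition is the group version of having gaps that tend to infinity.

\begin{definition}
A set $E\subseteq\Gamma$ is a \textbf{t-set} if $E\cap\gamma E$ is finite for every $\gamma\neq\mathbf 1$.
\end{definition}

We will also use the double limit criterion \cite{Py}. A Banach algebra is Arens regular if and only if
\[
\lim_m\lim_n\varphi(a_mb_n)=\lim_n\lim_m\varphi(a_mb_n)
\]
for all bounded sequences $(a_m),(b_n)$ and bounded functionals $\varphi$ for which both sides exist.

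The first two parts of the next result are classical, and the argument is essentially that of \cite{Gl} and \cite{Wa}.

\begin{proposition}\label{tset}
Let $E$ be a t-set. Then:
\begin{enumerate}
\item $E$ is a small-2 set;
\item $E$ is a Rajchman set, that is, if $\widehat\nu$ vanishes at infinity on $\Gamma\setminus E$, then it vanishes at infinity on $\Gamma$;
\item the convolution algebra $L^1_E$ is Arens regular.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu$ be a measure with singular part $\nu_s$ and let $\eta>0$. By regularity and Urysohn's lemma, some continuous function $p$ satisfies $\int p=1$ and $\Vert p\nu_s\Vert<\eta$. By approximation, we may take $p$ to be a polynomial. There is then a polynomial $q$ with $\Vert p\nu-q\Vert<\eta$. Moreover,
\[
\widehat{p\nu}(\chi)=\widehat\nu(\chi)+\sum_{\gamma\in\spec p,\ \gamma\neq\mathbf 1}\widehat p(\gamma)\widehat\nu(\chi\gamma^{-1}).
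\]
For all but finitely many $\chi\in E$, none of the characters $\chi\gamma^{-1}$ in this sum belongs to $E$. Under the hypothesis of (2) it follows that $\limsup_{\chi\in E}|\widehat\nu(\chi)|\leq\eta$, which proves (2).

Now suppose $\nu\in M_E$. Then $\widehat{p\nu}=\widehat\nu$ at all but finitely many points of $E$. Changing finitely many coefficients of $q$, we obtain a polynomial $q'$ such that $\nu-q'$ and $p\nu-q$ have the same transform on $E$. Hence
\[
\Vert\lambda\ast\nu-\lambda\ast q'\Vert\leq\eta\Vert\lambda\Vert\quad\text{for all }\lambda\in M_E.
\]
As $\lambda\ast q'$ is a polynomial and $\eta$ is arbitrary, (1) holds. We also see that $\lambda\mapsto\lambda\ast\nu$ is weak$^\ast$-to-norm continuous on bounded subsets of $M_E$.

Finally, let $(a_m),(b_n)$ be bounded sequences in $L^1_E$, with weak$^\ast$ limits $\lambda,\nu\in M_E$ along a free ultrafilter. Along this ultrafilter, both iterated limits of $a_m\ast b_n$ exist in norm and equal $\lambda\ast\nu$. This gives (3).
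\end{proof}

\"Ulger \cite{U1} showed that $L^1_E$ is Arens regular whenever $E$ is a Riesz set. Esmailvandi, Filali and Galindo \cite{EFG} showed that Arens regularity of $L^1_E$ forces $E$ to be small-2. This leads to three questions:
\begin{itemize}
\item Is every small-2 set a Riesz set?
\item Is $E$ a Riesz set whenever $L^1_E$ is Arens regular?
\item Is every t-set a Riesz set?
\end{itemize}
By Proposition \ref{tset}, a negative answer to the last question settles all three. We understand that positive answers to the first two have been announced in \cite{U2}. We have not examined that argument, but the statements are incompatible with Theorem \ref{main} below. For this reason we prove everything that the counterexample requires.

The closest constructions known to us concern other topologies or single polynomials. Kozma and Olevskii \cite{KO} represent arbitrary measurable functions by series with almost Hadamard gaps, and Aleksandrov \cite{Al} studies thin spectra in $L^p$ for $p<1$. The device of giving each frequency its own high frequency carrier appears in \cite{KO}. Bonami and R\'ev\'esz \cite{BR} show that polynomials with large gaps can be concentrated in $L^p$ when $p\neq2$. What we need in addition is a uniform bound in $L^1$ through infinitely many steps.

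We end this section with the kind of independence that we will use. Let $K$ be either the circle $\mathbb T$ or the group $\mathbb Z_p$ of $p$th roots of unity, with $p$ prime. The characters of $K^N$ are the functions $z^k=z_1^{k_1}\cdots z_N^{k_N}$, where $k$ belongs to $\mathbb Z^N$ or $(\mathbb Z/p\mathbb Z)^N$, respectively. If $\gamma_1,\dots,\gamma_N\in\Gamma$ take values in $K$, we put $\gamma^k=\gamma_1^{k_1}\cdots\gamma_N^{k_N}$.

\begin{definition}
We say that $\Gamma$ is \textbf{$K$-rich} if all its elements take values in $K$ and the following holds. For every $N$, every finite set $\Lambda$ of non-zero frequencies on $K^N$ and every finite $F\subseteq\Gamma$, there are $\gamma_1,\dots,\gamma_N\in\Gamma$ with $\gamma^k\notin F$ for all $k\in\Lambda$.
\end{definition}

When $\Gamma$ is torsion-free, $F=\{\mathbf 1\}$ and $\Lambda=\{k:0<\max|k_j|\leq n\}$, the last condition is the $n$-degree independence of \cite{HY}.

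\section{Singular measures with sparse spectrum in torsion-free groups}

We first construct the copies on the model group $K^N$. We then transfer them to $G$ and iterate. The reader interested only in torsion-free groups may take $K=\mathbb T$ throughout; the finite models are needed in Section \ref{torsion}.

\textbf{Notation}: The \emph{level} of a frequency $k$ on $K^N$ is the number of its non-zero coordinates. Its \emph{charge} is $k_1+\dots+k_N$, computed in $\mathbb Z$ or in $\mathbb Z/p\mathbb Z$. A polynomial $\phi$ has charge $c$ if all frequencies in its spectrum do. Equivalently, $\phi(\omega z_1,\dots,\omega z_N)=\omega^c\phi(z)$ for all $\omega\in K$. Polynomials of charge $1$ have integral zero.

The proof of our first lemma isolates levels by averaging Riesz products over a parameter, as in M\'ela \cite{Me}. The fact that low levels can be removed cheaply in $L^1$ is related to the results on tail spaces in \cite{HMO}.

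\begin{lemma}\label{copies}
Given $r\in\mathbb N$ and $\delta>0$, there are an integer $N$ and polynomials $g,g_1,\dots,g_r,Z$ on $K^N$ such that:
\begin{enumerate}
\item $|g|\leq1/2$ and $\int(\re g)^2\geq1/128$;
\item $g,g_1,\dots,g_r$ have charge $1$, and $g_1,\dots,g_r$ have pairwise disjoint spectra;
\item $Z$ is real and has charge $0$, $Z\geq\sum_{j=1}^r|g_j-g|$, and $\int Z\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_j=\re z_j$. For $t\in\mathbb C$, consider the Riesz product
\[
R_t=\prod_{j=1}^N\Big(1+\frac{tx_j}{\sqrt N}\Big)=\sum_{l\geq0}t^lb_l,\qquad
b_l=N^{-l/2}\sum_{|J|=l}\ \prod_{j\in J}x_j.
\]
The $x_j$ are independent, have mean zero and are bounded by one. Thus every frequency of $b_l$ has level $l$, and
\[
\Vert b_l\Vert_2^2\leq N^{-l}\binom Nl\leq\frac1{l!}.
\]
If $t$ is real and $|t|\leq\sqrt N$, then $R_t\geq0$ and $\Vert R_t\Vert_1=1$. For $t=i=\sqrt{-1}$ we have $|R_i|^2\leq(1+1/N)^N\leq e$.

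Let
\[
\Pi\phi(z)=\int_K\phi(\omega z_1,\dots,\omega z_N)\,\overline\omega\,d\omega
\]
be the projection onto the frequencies of charge $1$. It is a contraction on $L^1$ and on $L^\infty$, and it annihilates constants. Put
\[
g=-\frac i4\,\Pi R_i.
\]
Then $|g|\leq\sqrt e/4<1/2$. The level one part of $\re g$ is $\re(\Pi b_1)/4$. This equals $b_1/8$ if $K\neq\mathbb Z_2$ and $b_1/4$ if $K=\mathbb Z_2$. Since $\Vert b_1\Vert_2^2\geq1/2$, (1) holds for every $N$.

\textit{Claim}: Given $d\in\mathbb N$ and $\eta>0$, there is an integer $D>d$ with the following property. For all sufficiently large $N$, some polynomial $g'$ of charge $1$, whose frequencies all have level in $(d,D]$, satisfies $\Vert g-g'\Vert_1\leq\eta$.

The matrix $(u^l)_{1\leq u,l\leq d}$ is invertible. Hence for $T\geq1$ there are complex numbers $a_1,\dots,a_d$ with
\[
\sum_{u=1}^da_uu^l=(i/T)^l\quad(1\leq l\leq d),\qquad\sum_{u=1}^d|a_u|\leq C_d/T,
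\]
where $C_d$ depends only on $d$. Fix $T$ so that $C_d/T\leq\eta/2$, and write
\[
R_i-\sum_{u=1}^da_uR_{uT}=\sum_{l\geq0}c_lb_l,\qquad c_l=i^l-\sum_{u=1}^da_u(uT)^l.
\]
The numbers $c_l$ do not depend on $N$. They vanish for $1\leq l\leq d$ and satisfy $|c_l|\leq1+C_d(dT)^l$. We can therefore choose $D>d$, independently of $N$, so that $\sum_{l>D}|c_l|/\sqrt{l!}\leq\eta/2$. If $N\geq(dT)^2$, each $R_{uT}$ has $L^1$ norm one, and so
\[
\Big\Vert R_i-\sum_{l\leq D}c_lb_l\Big\Vert_1\leq\sum_{u=1}^d|a_u|+\sum_{l>D}|c_l|\,\Vert b_l\Vert_2\leq\eta.
\]
As $\Pi b_0=0$, the polynomial $g'=-\frac i4\Pi\sum_{l\leq D}c_lb_l$ proves the claim.

Apply the claim $r$ times with $\eta=\delta/(2r)$, each time taking for $d$ the previous value of $D$. Then fix one $N$ that is large enough for all $r$ applications. We obtain $g_1,\dots,g_r$ with disjoint ranges of levels, so (2) holds.

The function $W=\sum_j|g_j-g|$ is continuous and $\int W\leq\delta/2$. Since each $g_j-g$ has charge $1$, $W$ is invariant under $z\mapsto(\omega z_1,\dots,\omega z_N)$. If $K$ is finite, take $Z=W$. If $K=\mathbb T$, take a Fej\'er mean of $W$ that is uniformly within $\delta/4$ of $W$, and add $\delta/4$. In both cases (3) holds.
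\end{proof}

Next we pass to $G$. As in \cite{HY}, the independent characters are chosen after the polynomials. The majorant $Z$ is what will keep our measures positive, and its charge keeps its spectrum apart from those of the copies.

\begin{lemma}\label{step}
Assume $\Gamma$ is $K$-rich. Let $S\subseteq\Gamma$ be a finite symmetric set containing $\mathbf 1$ and let $\delta>0$. There are a real polynomial $h$ on $G$ and a finite symmetric set $B\subseteq\Gamma$ with the following properties.
\begin{enumerate}
\item $|h|\leq1/2$, $\int h=0$ and $\int h^2\geq1/128$. Moreover, $\int qh^l=\int q\int h^l$ for $l=1,2$ and every polynomial $q$ with spectrum in $S^2$.
\item If $\beta\in B$, $\alpha\in B\cup S$ and $\alpha\neq\beta$, then $\beta\alpha^{-1}\notin S$.
\item For every polynomial $f\geq0$ with spectrum in $S$, there is a polynomial $w\geq0$ such that $\int w\leq\delta\int f$ and $\spec(fh+w)\subseteq B\cup\{\mathbf 1\}$.
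\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{copies} with $r=|S|$ and index the copies as $g_s$, $s\in S$. Put $u=\re g$ and
\[
\Lambda=\{0\}\cup\spec Z\cup\bigcup_{s\in S}\big(\spec g_s\cup(-\spec g_s)\big).
\]
Define $\sigma:\Lambda\to S$ by
\[
\sigma(k)=\begin{cases}
s&\text{if }k\in\spec g_s,\\
s^{-1}&\text{if }-k\in\spec g_s,\\
\mathbf 1&\text{if }k\in\{0\}\cup\spec Z.
\end{cases}
\]
The spectra of the $g_s$ are disjoint, and the three cases have charges $1$, $-1$ and $0$. So $\sigma$ is well defined if $K\neq\mathbb Z_2$. It is also well defined if $K=\mathbb Z_2$, since then $-k=k$ and $s^{-1}=s$. Note that $\sigma(-k)=\sigma(k)^{-1}$.

Let $\Lambda^\ast$ be the set of non-zero frequencies in
\[
(\Lambda-\Lambda)\cup\spec g\cup\spec u\cup\spec u^2.
\]
Choose $\gamma_1,\dots,\gamma_N\in\Gamma$ so that
\begin{equation}\label{indep}
\gamma^k\notin S^3\quad\text{for all }k\in\Lambda^\ast.
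\end{equation}
Let $\Phi=(\gamma_1,\dots,\gamma_N):G\to K^N$ and put
\[
h=u\circ\Phi,\qquad B=\{\sigma(k)\gamma^k:k\in\Lambda,\ k\neq0\}.
\]
Then $B$ is symmetric.

If $\spec q\subseteq S^2$, then (\ref{indep}) gives $\int q\gamma^k=0$ for all $k\in\Lambda^\ast$. Hence $\int qh^l=\int q\int_{K^N}u^l$ for $l=1,2$. Taking $q=1$ shows that $\int h^l=\int_{K^N}u^l$, and (1) follows.

In (2), we have $\beta=\sigma(k)\gamma^k$ with $k\neq0$. Either $\alpha\in S$, in which case we set $k'=0$, or $\alpha=\sigma(k')\gamma^{k'}$ with $k'\in\Lambda$ and $k'\neq k$. In both cases $\beta\alpha^{-1}\in\gamma^{k-k'}S^2$. By (\ref{indep}) this set is disjoint from $S$.

For (3), write $f=\sum_{s\in S}\widehat f(s)s$ and define
\[
w=\widehat f(\mathbf 1)\,Z\circ\Phi+\re\sum_{s\in S}\widehat f(s)\,s\cdot\big((g_s-g)\circ\Phi\big).
\]
Since $f\geq0$, we have $|\widehat f(s)|\leq\widehat f(\mathbf 1)$, so $w\geq0$ by Lemma \ref{copies}(3). By (\ref{indep}) the second term has integral zero, and therefore $\int w=\widehat f(\mathbf 1)\int_{K^N}Z\leq\delta\int f$. Finally, as $f$ is real, $fh=\re(f\cdot(g\circ\Phi))$. Thus
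\[
fh+w=\widehat f(\mathbf 1)\,Z\circ\Phi+\re\sum_{s\in S}\widehat f(s)\,s\cdot(g_s\circ\Phi).
\]
Every frequency on the right has the form $\sigma(k)\gamma^k$ with $k\in\Lambda$.
\end{proof}

Iterating this lemma produces a sum of Riesz products, each multiplied by a non-negative polynomial. The summands are all singular, and enough of their frequencies cancel that the spectrum of the sum is a t-set.

\begin{proposition}\label{construct}
Assume $\Gamma$ is countable and $K$-rich. There is a symmetric t-set $E\subseteq\Gamma$ which is a modification set and contains the spectrum of a singular probability measure.
\end{proposition}

\begin{proof}
We choose finite symmetric sets $\mathbf 1\in S_1\subseteq S_2\subseteq\cdots$ with union $\Gamma$, inductively. Given $S_j$, let $h_j$ and $B_j$ be provided by Lemma \ref{step} with $\delta=2^{-j-1}$. Then take $S_{j+1}$ to contain
\[
(S_j\cup B_j\cup\spec h_j)^3
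\]
as well as the $j$th element in a fixed enumeration of $\Gamma$. Put
\[
E=\{\mathbf 1\}\cup\bigcup_{j\geq1}B_j.
\]

We first check that $E$ is a t-set. Let $\gamma\neq\mathbf 1$, say $\gamma\in S_j$, and suppose $\alpha,\beta\in E$ satisfy $\beta=\gamma\alpha$. If one of $\alpha,\beta$ lies in some $B_n$ with $n\geq j$, take the largest such $n$. The other then lies in $B_n\cup S_n$. Since $\gamma^{\pm1}\in S_n$, this contradicts Lemma \ref{step}(2). So $E\cap\gamma E$ is contained in the finite set $S_j$.

Next, consider the non-negative polynomials
\[
P_{j,J}=\prod_{n=j}^J(1+h_n),
\]
where the empty product is $1$. Lemma \ref{step}(1) and the choice of the sets $S_n$ give, by induction on $J$,
\begin{equation}\label{mass}
\int qP_{j,J}=\int q\quad\text{whenever }\spec q\subseteq S_j.
\end{equation}
In the same way,
\begin{equation}\label{factor}
\int\prod_{n=j}^JQ_n(h_n)=\prod_{n=j}^J\int Q_n(h_n)
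\end{equation}
for all algebraic polynomials $Q_n$ of degree at most two. If $\chi\in S_{J+1}$, then $\overline\chi P_{j,J}$ has spectrum in $S_{J+1}^2$, and so $\widehat{P_{j,J+1}}(\chi)=\widehat{P_{j,J}}(\chi)$. Hence $P_{j,J}$ converges weak$^\ast$, as $J\to\infty$, to a probability measure $\rho_j$.

Each $\rho_j$ is singular, by the usual orthogonality argument for Riesz products (cf.~\cite{Pe}). Indeed, let $a_n=\int h_n^2\geq1/128$. By (\ref{factor}), the functions $h_n$ are orthogonal in $L^2(G)$. Since $\int(h_n-a_n)(1+h_n)=0$, (\ref{factor}) also shows that the functions $h_n-a_n$, $n\geq j$, are orthogonal in $L^2(\rho_j)$. All these functions are bounded by one. Therefore the averages $A_r=r^{-1}\sum_{n=j}^{j+r-1}h_n$ satisfy
\[
A_r\to0\ \text{ in }L^2(G),\qquad A_r-\frac1r\sum_{n=j}^{j+r-1}a_n\to0\ \text{ in }L^2(\rho_j).
\]
Along a suitable subsequence, $A_r\to0$ almost everywhere for Haar measure, while $\liminf A_r\geq1/128$ almost everywhere for $\rho_j$.

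\textit{Claim}: For every polynomial $f\geq0$ there is a positive singular measure $\mu$ with $\widehat\mu=\widehat f$ off $E$ and $\int f\leq\Vert\mu\Vert\leq2\int f$.

Choose $j$ with $\spec f\subseteq S_j$ and put $f_j=f$. Suppose $f_n\geq0$ has spectrum in $S_n$. Let $w_n\geq0$ be given by Lemma \ref{step}(3), and set
\[
f_{n+1}=f_n(1+h_n)+w_n.
\]
Then $f_{n+1}\geq0$, and $f_{n+1}-f_n$ has spectrum in $B_n\cup\{\mathbf 1\}\subseteq E$. Both $f_{n+1}$ and $w_n$ have spectrum in $S_{n+1}$. Also,
\[
\int f_{n+1}=\int f_n+\int w_n\leq(1+2^{-n-1})\int f_n.
\]
Since $\prod_{n\geq1}(1+2^{-n-1})<2$, we get $\sum_n\int w_n\leq\int f$. Unwinding the recursion gives
\[
f_{J+1}=fP_{j,J}+\sum_{n=j}^Jw_nP_{n+1,J}.
\]
By (\ref{mass}), the term $w_nP_{n+1,J}$ has $L^1$ norm $\int w_n$, whatever the value of $J$. Consequently $f_J$ converges weak$^\ast$ to
\[
\mu=f\rho_j+\sum_{n\geq j}w_n\rho_{n+1}.
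\]
This is a norm convergent sum of positive singular measures, with total mass $\int f+\sum_n\int w_n$. As $\widehat{f_J}=\widehat f$ off $E$ for every $J$, the claim follows.

Taking $f=1$ and normalizing, we obtain a singular probability measure with spectrum in $E$.

It remains to treat an arbitrary $f\in L^1(G)$. Such an $f$ is a sum of polynomials with summable $L^1$ norms. Each real polynomial $q$ can be written as $(q+Q)-Q$, where $Q\geq|q|$ is a polynomial with $\int Q\leq2\Vert q\Vert_1$. Thus $f=\sum_lc_l\phi_l$, where $c_l\in\{\pm1,\pm i\}$ and the $\phi_l$ are non-negative polynomials with $\sum_l\int\phi_l<\infty$. Let $\mu_l$ be the measure that the claim assigns to $\phi_l$. Then $\sum_lc_l\mu_l$ is singular, and its transform agrees with $\widehat f$ off $E$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
(a) Every countable torsion-free group $\Gamma\neq\{\mathbf 1\}$ contains a symmetric t-set which is a modification set and contains the spectrum of a singular probability measure.

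(b) Let $(\varepsilon_k)$ be any sequence of positive numbers tending to zero. When $\Gamma=\mathbb Z$, the set in (a) can be taken to be $\{0\}\cup\{\pm n_k\}_{k\geq1}$, where the positive integers $n_k$ satisfy
\[
\frac{n_{k+1}}{n_k}\geq1+\varepsilon_k\ \text{ for all }k,\qquad n_{k+1}-n_k\to\infty.
\]

These sets $E$ are small-2 sets and Rajchman sets, and $L^1_E$ is Arens regular, but they are not Riesz sets.
\end{theorem}

\begin{proof}
(a) By Proposition \ref{construct}, it is enough to check that $\Gamma$ is $\mathbb T$-rich. Let $\Lambda\subseteq\mathbb Z^N\setminus\{0\}$ and $F\subseteq\Gamma$ be finite. Let $Q$ be an integer greater than twice the modulus of every coordinate of every $k\in\Lambda$. Then
\[
\ell(k)=\sum_{u=1}^Nk_uQ^u
\]
is non-zero on $\Lambda$. Fix $\chi\neq\mathbf 1$ and put $\gamma_u=\chi^{MQ^u}$. As $\chi$ has infinite order, $\gamma^k=\chi^{M\ell(k)}$ lies outside $F$ for all $k\in\Lambda$ once $M$ is large.

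(b) We use additive notation and repeat the construction of Proposition \ref{construct}, with the characters $\gamma_u=MQ^u$ chosen as in (a). Consider stage $j$, and let $R=\max(1,\max S_j)$. In the proof of Lemma \ref{step}, the objects $N$, $\Lambda$, $\Lambda^\ast$ and $\sigma$ are determined before the $\gamma_u$ are chosen. Fix $Q$ and $\ell$ as above for the set $\Lambda^\ast$. Then $\ell$ is one-to-one on $\Lambda$, and
\[
L=\max_{k\in\Lambda}|\ell(k)|
\]
does not depend on $M$. For any $M\geq4R$, condition (\ref{indep}) holds and
\[
B_j=\{\sigma(k)+M\ell(k):k\in\Lambda,\ k\neq0\},\qquad|\sigma(k)|\leq R.
\]
The positive elements of $B_j$ thus lie in $[3M/4,(L+1)M]$ and differ from one another by at least $M/2$. In particular, the ratio of two consecutive ones is at least $1+1/(2L+2)$.

Let $\theta=2+\sup_k\varepsilon_k$, and suppose $n_1<\dots<n_t$ have already been defined, starting from $n_1=1$. Append further terms, each at least $\theta$ times the preceding one, until the last index $t'$ is so large that $\varepsilon_k\leq1/(2L+2)$ for all $k\geq t'$. Now choose $M\geq4R$ with $3M/4\geq\theta n_{t'}$, and append the positive elements of $B_j$ in increasing order.

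The resulting sequence satisfies $n_{k+1}/n_k\geq1+\varepsilon_k$ for all $k$. Its gaps tend to infinity, because $\theta\geq2$ and $M\to\infty$ with $j$. So $\{0\}\cup\{\pm n_k\}$ is a t-set. It contains the set $E$ of Proposition \ref{construct}, and the other two properties pass to supersets.

The final assertion follows from Proposition \ref{tset}.
\end{proof}

\begin{remark}
(i) Part (b) is sharp. For a non-increasing sequence $(\varepsilon_k)$ of positive numbers, the condition $n_{k+1}/n_k\geq1+\varepsilon_k$ forces $\{0\}\cup\{\pm n_k\}$ to be a Riesz set if and only if $\inf\varepsilon_k>0$. Indeed, in that case the set is Sidon.

(ii) Let $\mu$ be the probability measure in (b). Its Herglotz integral
\[
1+2\sum_k\widehat\mu(n_k)z^{n_k}
\]
is a power series with almost Hadamard gaps. Its real part is positive in the unit disc and has radial limit zero almost everywhere.

(iii) The copies in Lemma \ref{copies} are close in $L^1$ but orthogonal in $L^2$. Their differences therefore carry substantial $L^2$ mass on very small sets. This is why the construction does not conflict with Ingham's $L^2$ inequality for series with large gaps.
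\end{remark}

\section{Groups with torsion}\label{torsion}

If $\Gamma$ has elements of arbitrarily large finite order, these can take the place of an element of infinite order. In groups of bounded exponent we use the finite models instead.

\begin{lemma}\label{rich}
(a) If $\Gamma$ does not have bounded exponent, then $\Gamma$ is $\mathbb T$-rich.

(b) If $\Gamma$ is an infinite direct sum of copies of $\mathbb Z_p$, then $\Gamma$ is $\mathbb Z_p$-rich.
\end{lemma}

\begin{proof}
(a) If $\Gamma$ has an element of infinite order, the proof of Theorem \ref{main}(a) applies. Otherwise every finite subset of $\Gamma$ generates a finite group. Let $n$ bound the moduli of the coordinates of the frequencies in $\Lambda$. Having chosen $\gamma_1,\dots,\gamma_{u-1}$, let $H_u$ be the group that they generate together with $F$, and choose $\gamma_u$ of order greater than $n|H_u|$. Then $\gamma_u^m\notin H_u$ for $0<|m|\leq n$. If $u$ is the index of the last non-zero coordinate of $k\in\Lambda$, it follows that $\gamma^k\notin H_u$, and so $\gamma^k\notin F$.

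(b) View $\Gamma$ as a vector space over $\mathbb Z/p\mathbb Z$, and take $\gamma_1,\dots,\gamma_N$ linearly independent modulo the span of $F$.
\end{proof}

Thus Theorem \ref{main}(a) holds for all countable groups of these two kinds. It does not extend to all countable groups. For example, write $\Gamma=\mathbb Z_3\oplus\Gamma_0$ additively, where $\Gamma_0$ is an infinite direct sum of copies of $\mathbb Z_2$. A symmetric set that contains $(1,a)$ also contains $(1,a)+(1,0)$. So a symmetric t-set $E$ meets the coset $\{1\}\times\Gamma_0$ in a finite set. Let $f$ be a character in this coset but not in $E$, and suppose $\widehat\mu=\widehat f$ off $E$. The part of $\mu$ with spectrum in the coset is then a non-zero polynomial. It is also the convolution of $\mu$ with a finitely supported measure, so $\mu$ cannot be singular. Hence $E$ is not a modification set.

The answers to the three questions of Section 2, however, do not depend on the group.

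\begin{theorem}
Every infinite discrete abelian group $\Gamma$ contains a t-set $E$ which is the spectrum of a singular probability measure. In particular, $E$ is a small-2 set and $L^1_E$ is Arens regular, but $E$ is not a Riesz set.
\end{theorem}

\begin{proof}
If $\Gamma$ does not have bounded exponent, it has a countable subgroup with the same property. Otherwise, it contains a countably infinite direct sum of copies of $\mathbb Z_p$ for some prime $p$. Call this subgroup $\Gamma_0$ in either case, and let $H\subseteq G$ be its annihilator. By Lemma \ref{rich} and Proposition \ref{construct}, there is a singular probability measure $\mu_0$ on $G/H$ whose spectrum $E$ is a t-set in $\Gamma_0$. Define $\mu$ on $G$ by
\[
\int_G\phi\,d\mu=\int_{G/H}\int_H\phi(xy)\,dy\,d\mu_0(xH).
\]
Then $\widehat\mu=\widehat{\mu_0}$ on $\Gamma_0$ and $\widehat\mu=0$ elsewhere. The measure $\mu$ is singular, since the inverse image in $G$ of a Haar null set in $G/H$ is Haar null. For $\gamma\notin\Gamma_0$ the set $E\cap\gamma E$ is empty, so $E$ is also a t-set in $\Gamma$. The remaining assertions follow from Proposition \ref{tset}.
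\end{proof}

\end{document}
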